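\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}

\title{EXPANSION AND ROTATION IN JULIA SETS AWAY FROM THE POST-CRITICAL SET}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Julia set, post-critical set, expanding set, Fatou disk, Siegel disk.}
\subjclass[2020]{37F80, 37F15, 37F50.}

\begin{document}

\begin{abstract}
A rational map of $\PP^1$ is expanding on its Julia set if and only if the closure of its post-critical set avoids the Julia set. Let $f$ be an endomorphism of $\PP^k$, and let $J_k$ be the support of its measure of maximal entropy. We prove:
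1. The criterion fails for every $k\geq2$ and every degree $d\geq3$. There are maps for which the closure of the post-critical set avoids $J_k$ and all cycles in $J_k$ are repelling, while $J_k$ contains a holomorphic annulus on which $f$ is an irrational rotation. This answers a problem discussed by Maegawa and stated as open by Ji.
2. The criterion holds whenever $J_k$ contains no real-analytic arc. In general, $f$ is expanding on $J_k$ if and only if the closure of the post-critical set avoids $J_k$ and no real-analytic arc of $J_k$ lies in a Fatou disk.

We also show that post-critically finite endomorphisms of $\PP^2$ have no sporadic super-saddle cycles, which removes the exceptional case from Ji's structure theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $f$ be a holomorphic endomorphism of $\PP^k$ of degree $d\geq2$. We write $J_1$ for the complement of the Fatou set, $\mu$ for the measure of maximal entropy, and $J_k$ for the support of $\mu$. General references are \cite{DS,BD}. With $C(f)$ the critical set, put
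\[
PC(f)=\bigcup_{n\geq1}f^n(C(f)),\qquad P(f)=\overline{PC(f)}.
\]
A compact set $K$ with $f(K)\subset K$ is \emph{expanding} if, for some $n\geq1$, the differential $Df^n(x)$ is invertible and $\|Df^n(x)^{-1}\|<1$ for every $x\in K$.

For $k=1$, an invariant compact subset of the Julia set which avoids $P(f)$ is expanding. This is the classical test for hyperbolicity. The following question is discussed by Maegawa \cite{Ma} and stated as an open problem by Ji \cite[\S1.4]{Ji}.

\medskip
\noindent\textbf{Question.} Let $k\geq2$. Is every invariant compact set $K\subset J_k$ with $K\cap P(f)=\emptyset$ expanding?
\medskip

The main case is $K=J_k$. The following results are the closest to ours.

\medskip
1. Inverse branches of the iterates form a normal family away from $P(f)$, and their limits are Fatou maps (Ueda \cite{U1,U2}). So a negative answer produces a Fatou disk through a point of $K$ (Maegawa \cite{Ma}).

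\medskip
2. The answer is positive for post-critically finite (PCF) maps of $\PP^2$, that is, when $PC(f)$ is algebraic (Ji \cite[Theorem 1.6]{Ji}).

\medskip
3. Without the hypothesis on $P(f)$, the set $J_2$ can meet Fatou disks, and it can contain saddle points in a robust way (Taflin \cite{Ta}). Siegel disks in families, and their relation with $J_k$, are studied in \cite{BBD,BT}.

\subsection{Main results}
Our first theorem gives a negative answer, already for $K=J_k$.

\begin{theorem}\label{A}
Let $k\geq2$ and $d\geq3$, and let $\theta$ be a Diophantine number. There is a polynomial map of $\C^k$ of degree $d$ which extends to an endomorphism $f$ of $\PP^k$ such that:

(1) $J_k\cap P(f)=\emptyset$;

(2) every periodic point in $J_k$ is repelling;

(3) $J_k$ contains an invariant embedded holomorphic annulus, on which $f$ is conjugate to the rotation by the angle $2\pi\theta$.

\noindent In particular $J_k$ is not expanding. For $k=2$, the maps satisfying (1)--(3) for some Diophantine $\theta$ are Zariski dense in the space of endomorphisms of degree $d$.
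\end{theorem}

Here are some remarks on Theorem \ref{A}. First, by (2), adding a hypothesis that excludes non-repelling cycles in $J_k$ does not repair the criterion. Second, by the last assertion, the phenomenon is not confined to an algebraic family of special maps. Third, the example is explicit; see \eqref{map}. Near the origin it is close to the inverse of a strongly dissipative H\'enon map with a semi-Siegel fixed point. Approximating H\'enon maps by endomorphisms is an old device, see for instance \cite{Bu,FS2}. The difficulty here is to control all $d^2$ inverse branches at once. They must bring $J_2$ to the Siegel disk without ever meeting a critical value.

Our second theorem shows that a negative answer always forces smooth pieces in $J_k$.

\begin{theorem}\label{B}
Let $f$ be an endomorphism of $\PP^k$ of degree $\geq2$, and let $K\subset J_k$ be an invariant compact set with $K\cap P(f)=\emptyset$. If $K$ is not expanding, then $J_k$ contains a non-constant real-analytic arc which lies in a Fatou disk.
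\end{theorem}

What is new compared with \cite{Ma} is that the Fatou disk meets $J_k$ along an arc, and not only at a point. Unlike the existence of a Fatou disk, this can be excluded by looking only at the shape of $J_k$.

Our third theorem concerns PCF maps. A cycle of an endomorphism of $\PP^2$ is \emph{super-saddle} if one eigenvalue is $0$ and the other has modulus larger than $1$. A \emph{critical component cycle} is a cycle of irreducible curves, one of which lies in $C(f)$. Ji calls a super-saddle cycle \emph{sporadic} if it lies in no critical component cycle. He proved that there is none when the branches of $PC(f)$ are smooth and transverse, and conjectured the general case \cite[Theorem 1.2 and \S6]{Ji}.

\begin{theorem}\label{C}
A PCF endomorphism of $\PP^2$ of degree $\geq2$ has no sporadic super-saddle cycle.
\end{theorem}

The proof is a short local argument. It does not use the recent work on PCF maps in all dimensions \cite{DLTW,Le,SZ}.

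\subsection{Some corollaries of the main results}
We obtain the following replacement for the one-dimensional criterion.

\begin{corollary}\label{D}
An endomorphism $f$ of $\PP^k$ of degree $\geq2$ is expanding on $J_k$ if and only if $J_k\cap P(f)=\emptyset$ and no non-constant real-analytic arc of $J_k$ lies in a Fatou disk. For $k\geq2$ and $d\geq3$, the second condition cannot be omitted.
\end{corollary}

\begin{corollary}\label{E}
Suppose that $J_k$ contains no non-constant real-analytic arc. This holds, for example, if $J_k$ is totally disconnected. Then every invariant compact subset of $J_k\setminus P(f)$ is expanding.
\end{corollary}

Theorem \ref{C} makes Theorems 1.1 and 1.4 of \cite{Ji} unconditional.

\begin{corollary}\label{F}
Let $f$ be a PCF endomorphism of $\PP^2$ of degree $\geq2$. Then $J_1\setminus J_2$ lies in the union of the basins of the critical component cycles, and no Fatou disk meets $J_2$. Periodic points are dense in the non-wandering set, and $J_2$ is open in it.
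\end{corollary}

\subsection{Outline of the paper}
Section 2 contains preliminaries. We prove Theorem \ref{A} in Section 3, Theorem \ref{B} in Section 4, and Theorem \ref{C} in Section 5. The corollaries are proved in Section 6. Section 7 lists what remains open.

\section{Preliminaries}

\begin{definition}
A holomorphic map $h$ from a complex manifold to $\PP^k$ is a Fatou map if $\{f^n\circ h\}$ is a normal family. A Fatou disk is the image of a non-constant Fatou map defined on the unit disk $\D$.
\end{definition}

If $B$ is a ball disjoint from $P(f)$, every local inverse of $f^n$ at a point of $B$ extends to $B$. We call these extensions \emph{inverse branches}. The next lemma is due to Ueda \cite[Theorem 2.4]{U2}; see also \cite[Lemma 2.7]{Ji}.

\begin{lemma}\label{ueda}
The inverse branches on $B$ of all the iterates form a normal family. A limit of inverse branches of $f^{n_j}$, with $n_j\to\infty$, is a Fatou map.
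\end{lemma}

We use these standard facts \cite{DS,BD}.
\begin{itemize}
\item The set $J_k$ is totally invariant.
\item The measure $\mu$ gives no mass to proper local analytic sets.
\item The preimages of a generic point equidistribute to $\mu$.
\item Each iterate of $f$ has finitely many fixed points.
\end{itemize}
By the third fact, a compact set $Q$ with non-empty interior and $f^{-1}(Q)\subset Q$ contains $J_k$.

We also need a uniform version of Siegel's theorem. For $a,\tau>0$, let $\mathcal D(a,\tau)$ be the set of $\lambda$ with $|\lambda|=1$ and $|\lambda^n-1|\geq an^{-\tau}$ for all $n\geq1$.

\begin{lemma}\label{siegel}
Given $a$ and $\tau$, there are $\epsilon_0>0$, $0<r<1$ and $K_0\geq1$ with the following property. Let $g:\D^2\to\C^2$ be holomorphic, with both components bounded by $7$ and with $g(0)=0$. Suppose that $Dg(0)$ has an eigenvalue $\lambda\in\mathcal D(a,\tau)$ and is $\epsilon_0$-close to $\operatorname{diag}(\lambda,0)$.

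Then there is a holomorphic map $\gamma=(\gamma_1,\gamma_2):\{|t|<r\}\to\D^2$ with
\[
\gamma(0)=0,\qquad\gamma_1'(0)=1,\qquad g(\gamma(t))=\gamma(\lambda t).
\]
The map $(t,s)\mapsto\gamma(t)+(0,s)$ is a chart on $\{|t|,|s|<r\}$. It takes values in $\D^2$, and its differential is $1/10$-close to the identity. On $\{|t|+2K_0|s|<r\}$ we have, in this chart,
\begin{equation}\label{normal}
g(t,s)=\big(\lambda t+sA(t,s),\,sB(t,s)\big),\qquad|A|\leq K_0,\quad|B|\leq\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
A linear change of coordinates close to the identity makes $Dg(0)=\operatorname{diag}(\lambda,\eta)$, with $|\eta|\leq1/4$. Write $\gamma=\sum_{n\geq1}\gamma^{(n)}t^n$. For $n\geq2$, the divisors in the equation for $\gamma^{(n)}$ are $\lambda^n-\lambda$ and $\lambda^n-\eta$. The second has modulus at least $3/4$. Cauchy's estimates therefore give
\[
\|\gamma^{(n)}\|\leq\frac{C}{|\lambda^{n-1}-1|}\sum_{m\geq2}C^m\sum_{n_1+\dots+n_m=n}\|\gamma^{(n_1)}\|\cdots\|\gamma^{(n_m)}\|,
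\]
with an absolute constant $C$. This is the recursion estimated by Siegel \cite{Si}; see \cite{Po} for its use for invariant submanifolds. It gives $\|\gamma^{(n)}\|\leq C_1^n$, where $C_1$ depends only on $a$ and $\tau$.

So $\gamma$ and the chart are defined on a neighborhood of $0$ of uniform size, with uniform bounds. In the chart $g(t,0)=(\lambda t,0)$. Hence $g$ has the form \eqref{normal}, with $A$ and $B$ uniformly bounded and $B(0,0)=\eta$. Decreasing $r$ gives the remaining assertions.
\end{proof}

Put $N_\pm=|t|\pm2K_0|s|$. By \eqref{normal},
\begin{equation}\label{monotone}
N_+\circ g\leq N_+,\qquad N_-\circ g\geq N_-\qquad\text{on }\{N_+<r\}.
\end{equation}
The limit $\Theta=\lim_{n\to\infty}\lambda^{-n}\,t\circ g^n$ exists and is holomorphic on $\{N_+<r\}$. It satisfies
\begin{equation}\label{theta}
|\Theta-t|\leq2K_0|s|,\qquad\operatorname{dist}\big(g^n(x),\gamma(\lambda^n\Theta(x))\big)\to0 .
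\end{equation}

\section{A rotation annulus in the Julia set}

In this section we prove Theorem \ref{A}. We take $k=2$ until \S\ref{end}. Fix $d\geq3$, and put $\lambda=e^{-2\pi i\theta}\in\mathcal D(a,\tau)$. Let $r$ and $K_0$ be given by Lemma \ref{siegel}, and put $c=r/4$.

\subsection{The map}
For $M>0$ let
\[
q(w)=w+M(\lambda w+w^2-c)\,w^{d-1},\qquad\varrho=M^{-3/(2d)}.
\]

\begin{lemma}\label{q}
Let $M$ be small enough, and suppose that $|\zeta|\leq1$ or $|\zeta|\geq\varrho$. Then $q(w)=\zeta$ has $d+1$ simple roots. If $|\zeta|\leq1$, exactly one root satisfies $|w|<2$; we denote it by $w_0(\zeta)$. In both cases, all the other roots satisfy $|\lambda w+w^2|>3\varrho$.
\end{lemma}

\begin{proof}
As $M\to0$, the polynomial $q(w)$ tends to $w$ on compact sets, and
\[
M^{1/d}q(M^{-1/d}W)\longrightarrow W+W^{d+1}
\]
coefficient by coefficient. The critical values of the limit are non-zero. So those of $q$ have modulus comparable to $M^{-1/d}$, and they lie in $\{1<|\zeta|<\varrho\}$.

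If $|\zeta|\leq1$, one root is close to $\zeta$, and the other $d$ roots satisfy $|w|\sim M^{-1/d}$. If $|\zeta|\geq\varrho$, all the roots satisfy $|w|>M^{-1/d}$, because $|q|=O(M^{-1/d})$ on the disk of this radius. Since $M^{-2/d}/\varrho\to\infty$, the lemma follows.
\end{proof}

We fix such an $M$, with $\varrho>1$. For large $\kappa>0$ put $R=\kappa^{2d}$ and $\alpha=\lambda-(R\lambda)^{-1}$. Define
\begin{equation}\label{map}
\begin{aligned}
f(z,w)&=\big(b(z,w),\;R\,(z-p(w))\big),\\
b(z,w)&=w+M(z-c)w^{d-1}+M\kappa^{1-d}z^d,\\
p(w)&=(\alpha w+w^2)\big(1-(w/\kappa^2)^{d-2}\big).
\end{aligned}
\end{equation}
The homogeneous parts of degree $d$ of the two components vanish simultaneously only at the origin. So $f$ extends to an endomorphism of $\PP^2$ of degree $d$. The origin is fixed, and
\begin{equation}\label{linear}
Df(0)^{-1}=\begin{pmatrix}\alpha&1/R\\1&0\end{pmatrix}.
\end{equation}
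This matrix has the eigenvalue $\lambda$, with eigenvector $(\lambda,1)$.

From now on, asymptotic notation refers to $\kappa\to\infty$.

\subsection{The fibers}
Let $\mathcal K$ be the compact set of points $(z',w')$ such that $|w'|\leq\kappa^3$ and either $|z'|\leq1$ or $\varrho\leq|z'|\leq\kappa^{7/2}$.

\begin{proposition}\label{fibers}
For $\kappa$ large, every $(z',w')\in\mathcal K$ has $d^2$ distinct preimages. They all satisfy $|w|<\kappa^{5/2}$. They are of the following types, with error terms uniform on $\mathcal K$:

(a) if $|z'|\leq1$, one point with $w=w_0(z')+o(1)$ and $z=\lambda w+w^2+o(1)$;

(b) $d-2$ points with $z=c+o(1)$ and $(w/\kappa^2)^{d-2}=1+o(1)$;

(c) the remaining points, which satisfy $2\varrho<|z|<2\kappa^3$.
\end{proposition}

\begin{proof}
It is enough to consider a sequence $\kappa\to\infty$ and a sequence of points of $\mathcal K$, and we may pass to subsequences. The equations are
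\begin{equation}\label{system}
z=p(w)+v,\qquad b(z,w)=z',\qquad\text{where }v=w'/R\to0.
\end{equation}
We rescale them in four ways. Each rescaled system converges locally uniformly, and a simple solution of the limit gives a solution of \eqref{system} nearby.

\medskip
\emph{First family.} Suppose that $z'\to\zeta\in\C$. Without rescaling, \eqref{system} converges to
\[
z=\lambda w+w^2,\qquad q(w)=\zeta.
\]
Lemma \ref{q} gives $d+1$ solutions, of types (a) and (c).

Suppose instead that $z'\to\infty$. Put $\rho=|z'|^{1/(d+1)}$, so that $\rho\leq\kappa^{7/8}$. Substitute $w=\rho W$ and $z=\rho^2Z$, and divide the equations by $\rho^2$ and $\rho^{d+1}$. The coefficient of $Z^d$ becomes $M(\rho/\kappa)^{d-1}$, which tends to $0$. The limit is
\[
Z=W^2,\qquad MZW^{d-1}=\zeta,\qquad\text{with }|\zeta|=1.
\]
It has $d+1$ simple solutions. For these, $|z|$ is comparable to $\rho^2$, so they are of type (c). In both cases $|w|=o(\kappa)$.

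\medskip
\emph{Second family.} Substitute $w=\kappa W$ and $z=\kappa^2Z$, and divide by $\kappa^2$ and $M\kappa^{d+1}$. Since $d+1>7/2$, the limit is
\[
Z=W^2,\qquad Z(W^{d-1}+Z^{d-1})=0.
\]
It has $d-1$ simple solutions with $W^{d-1}=-1$. They are of type (c).

\medskip
\emph{Third family.} Substitute $w=\kappa^2W$, and divide by $\kappa^4$ and $M\kappa^{2d-2}$. Since $2d-2>7/2$, the limit is
\[
W^2(1-W^{d-2})=0,\qquad(z-c)W^{d-1}=0.
\]
It has $d-2$ simple solutions with $W^{d-2}=1$ and $z=c$. They are of type (b).

\medskip
\emph{Fourth family.} Substitute $w=\kappa^2W$ and $z=\kappa^3Z$, and divide by $\kappa^4$ and $M\kappa^{2d+1}$. The limit is
\[
W^2(1-W^{d-2})=0,\qquad Z(W^{d-1}+Z^{d-1})=0.
\]
It has $(d-2)(d-1)$ simple solutions with $W^{d-2}=1$ and $Z^{d-1}=-W^{d-1}$. They are of type (c).

\medskip
The sizes of $z$ and $w$ show that the four families are disjoint. Together they contain
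\[
(d+1)+(d-1)+(d-2)+(d-2)(d-1)=d^2
\]
points. This is the topological degree of $f$, so there is no other preimage.
\end{proof}

In particular, $\mathcal K$ contains no critical value.

\subsection{A backward invariant open set}
Use the coordinates $(z,y)$, where $y=w/\kappa^3$. The preimage of type (a) defines a holomorphic inverse branch $g=(g_1,g_2)$ of $f$ on the unit bidisk, with $g(0)=0$. By Proposition \ref{fibers}, $|g_1|\leq7$ and $g_2\to0$ uniformly. By \eqref{linear}, in these coordinates $Dg(0)\to\operatorname{diag}(\lambda,0)$, and $\lambda$ is an eigenvalue of $Dg(0)$.

So Lemma \ref{siegel} applies for $\kappa$ large. Let $\gamma$, $(t,s)$, $N_\pm$ and $\Theta$ be as in Section 2. Since $\gamma_2(\lambda t)=g_2(\gamma(t))$, we have
\begin{equation}\label{flat}
\gamma_2\to0\quad\text{uniformly}.
\end{equation}
Define
\begin{align*}
V_0&=\{N_+<r\},&V_1&=\{\varrho<|z|<\kappa^{7/2},\ |w|<\kappa^3\},\\
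Q_0&=\{N_-\geq c/2,\ N_+\leq2c\},&Q_1&=\{2\varrho\leq|z|\leq2\kappa^3,\ |w|\leq\kappa^{5/2}\}.
\end{align*}
Put $V=V_0\cup V_1$ and $Q=Q_0\cup Q_1$. The set $V$ is open and contained in $\mathcal K$. The set $Q$ is a compact subset of $V$ with non-empty interior, and $0\notin Q$.

\begin{lemma}\label{invariant}
For $\kappa$ large, $f^{-1}(V)\subset g(V_0)\cup Q\subset V$ and $f^{-1}(Q)\subset Q$.
\end{lemma}

\begin{proof}
Preimages of type (c) lie in $Q_1$. For those of type (b) we have $(z,y)\to(c,0)$. By \eqref{flat}, they satisfy $s\to0$ and $3c/4<|t|<3c/2$, so they lie in $Q_0$. Finally, \eqref{monotone} gives $g(V_0)\subset V_0$ and $g(Q_0)\subset Q_0$.
\end{proof}

\begin{proposition}\label{one}
We have $J_2\subset Q$ and $V\cap P(f)=\emptyset$. Every periodic point in $J_2$ is repelling.
\end{proposition}

\begin{proof}
The inclusion $J_2\subset Q$ follows from $f^{-1}(Q)\subset Q$. Suppose that $f^n(x)\in V$ for a critical point $x$ and some $n\geq1$. Then $f(x)\in V$ by Lemma \ref{invariant}, which contradicts Proposition \ref{fibers}. So the open set $V$ avoids $PC(f)$, and hence its closure.

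The map $f:f^{-1}(V)\to V$ is a covering, so it is an infinitesimal isometry for the Kobayashi metrics. The inclusion $f^{-1}(V)\subset V$ does not increase these metrics. It strictly decreases them on each component other than $g(V_0)$, since such a component is relatively compact in the bounded open set $V$. Thus $Df$ never decreases the Kobayashi length in $V$ of a non-zero vector, and it strictly increases this length at points outside $g(V_0)$.

Hence a cycle in $V$ is repelling unless it lies in $g(V_0)$. In that case it is a cycle of $g$. By \eqref{normal} and the irrationality of $\theta$, the only cycle of $g$ in $V_0$ is the origin, which is not in $J_2$.
\end{proof}

\subsection{The annulus}
For $0<\rho<r$ put $S_\rho=\gamma(\{|t|=\rho\})$. The set $J_2$ is closed and backward invariant. So \eqref{theta} and the irrationality of $\theta$ give
\begin{equation}\label{circle}
x\in J_2\cap Q_0\quad\Longrightarrow\quad S_{|\Theta(x)|}\subset J_2 .
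\end{equation}
Note that $c/2\leq|\Theta|\leq2c$ on $Q_0$, again by \eqref{theta}.

Since $V_0$ is simply connected, there is an inverse branch $h:V_0\to Q_0$ of $f$ of type (b). Put
\[
\psi(t)=\Theta(h(\gamma(t))),\qquad|t|<r.
\]
This holomorphic function has no zero.

\begin{lemma}\label{nonconstant}
For $\kappa$ large, $\psi'(0)\neq0$.
\end{lemma}

\begin{proof}
In the coordinates $(z,w)$, the vector $\gamma'(0)$ is proportional to $(\lambda,1)$. At the point $h(0)$ we have
\[
Df=\begin{pmatrix}b_z&b_w\\R&-Rp'\end{pmatrix}.
\]
There $|p'|\sim(d-2)\kappa^2$, while $b_z$ and $b_w$ are $O(\kappa^{2d-2})=o(R)$. So $(h\circ\gamma)'(0)$ is a non-zero multiple of
\[
(-Rp'\lambda-b_w,\ -R\lambda+b_z),
\]
and its direction is $(1,o(1))$. The same is true in the coordinates $(z,y)$ and, by \eqref{flat}, in the coordinates $(t,s)$.

By \eqref{theta}, $\Theta=t+sE$, where $E$ is holomorphic and bounded by $2K_0$ on $V_0$. The point $h(0)$ lies in $Q_0$ and satisfies $s=o(1)$. By Cauchy's estimates, at this point
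\[
d\Theta=(1+o(1))\,dt+O(1)\,ds.
\]
The lemma follows.
\end{proof}

\begin{proposition}\label{annulus}
For $\kappa$ large, there are $0<\rho_1<\rho_2<r$ such that $\gamma(\{\rho_1<|t|<\rho_2\})\subset J_2$.
\end{proposition}

\begin{proof}
Every point of $J_2\subset V$ has a preimage of type (b), which lies in $J_2\cap Q_0$. By \eqref{circle}, $J_2$ contains some circle $S_\rho$. It then contains $h(S_\rho)\subset Q_0$. By \eqref{circle} again, it contains $S_{|\psi(t)|}$ for every $t$ with $|t|=\rho$.

The function $\psi$ is non-constant and has no zero. By the maximum principle for $\psi$ and for $1/\psi$, its modulus is not constant on $\{|t|=\rho\}$. So the radii $|\psi(t)|$ fill an interval.
\end{proof}

\subsection{End of the proof of Theorem \ref{A}}\label{end}
Fix $\kappa$ large. The map $\gamma$ is an embedding, and $f(\gamma(t))=\gamma(e^{2\pi i\theta}t)$. So Propositions \ref{one} and \ref{annulus} prove (1)--(3) for $k=2$.

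For $k>2$, consider
\[
(z,w,u_3,\dots,u_k)\longmapsto\big(f(z,w),u_3^d,\dots,u_k^d\big).
\]
This map extends to $\PP^k$, and its set $J_k$ is $J_2(f)\times(\partial\D)^{k-2}$. Its post-critical set is contained in the union of $(P(f)\cap\C^2)\times\C^{k-2}$, the hyperplanes $\{u_i=0\}$ and the hyperplane at infinity. So (1) and (2) hold. For (3), take the product of the annulus with the point $(1,\dots,1)$.

It remains to prove Zariski density for $k=2$. Choose $a$ and $\tau$ so that $\mathcal D(a,\tau)$ is infinite, and choose a non-isolated point $\lambda$ of this set. Let $\tilde f$ be an endomorphism of $\PP^2$ of degree $d$ close to $f$.

All the inverse branches over the compact set $\mathcal K$ persist, and so do the fixed point and the simple eigenvalue in \eqref{linear}. Call this eigenvalue $\lambda(\tilde f)$. It is a holomorphic function of $\tilde f$, and varying $\alpha$ shows that it is not constant.

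If $\lambda(\tilde f)\in\mathcal D(a,\tau)$, Lemma \ref{siegel} applies at the new fixed point, after a small affine change of coordinates. The coefficients of $\gamma$ depend continuously on $\tilde f$ and satisfy uniform bounds. So the new $\gamma$ and $\Theta$ are close to the old ones. The inclusions of Lemma \ref{invariant} for types (b) and (c), and the condition $\psi'(0)\neq0$, are open conditions. The inclusions for $g$ follow from \eqref{monotone}. Hence $\tilde f$ satisfies (1)--(3).

We obtain infinitely many distinct level hypersurfaces of $\lambda(\cdot)$, in a fixed neighborhood of $f$, which accumulate at $f$. No proper algebraic subset contains all of them. \qed

\section{Non-expanding sets produce arcs}

In this section we prove Theorem \ref{B}. Let $K\subset J_k$ be invariant, compact, disjoint from $P(f)$ and not expanding. The proof has two steps. We first find inverse branches which converge to a non-constant retraction. We then iterate these branches to produce a flow which preserves $J_k$.

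\subsection{A retraction}

\begin{lemma}\label{retraction}
There are a point $x_0\in K$, a ball $B$ centered at $x_0$ and disjoint from $P(f)$, and inverse branches $g_j$ of $f^{n_j}$ on $B$, with $n_j\to\infty$, which converge to a map $\pi$ such that
\[
\pi(x_0)=x_0,\qquad D\pi(x_0)\neq0,\qquad\pi\circ\pi=\pi\ \text{ near }x_0.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{ueda} and compactness, there is $C\geq1$ such that $\|Df^n(x)^{-1}\|\leq C$ for all $x\in K$ and $n\geq0$. Since $K$ is not expanding, for each $n$ there is an orbit segment of length $n$ in $K$ along which this norm is at least $1$. Along each of its subsegments the norm is then at least $C^{-2}$. So the compact invariant set
\[
K'=\{x\in K:\ \|Df^n(f^m(x))^{-1}\|\geq C^{-2}\text{ for all }m,n\geq0\}
\]
is not empty. Choose a recurrent point $x_0\in K'$, and a small ball $B$ centered at $x_0$.

When $f^n(x_0)\in B$, let $G_n$ be the inverse branch of $f^n$ on $B$ which sends $f^n(x_0)$ to $x_0$. Let $\mathcal G$ be the set of limits of sequences $G_{n_j}$ with $n_j\to\infty$ and $f^{n_j}(x_0)\to x_0$. It is compact and non-empty. Each $G\in\mathcal G$ fixes $x_0$ and satisfies $\|DG(x_0)\|\geq C^{-2}$.

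We claim that the germs at $x_0$ of the elements of $\mathcal G$ form a semigroup. Let $G=\lim G_{n_j}$ and $G'=\lim G_{m_i}$. By equicontinuity, there is a fixed smaller ball centered at $x_0$ which $G_{m_i}$ maps into $B$ for all large $i$. For $i$ large and then $j$ large, we have $G_{n_j+m_i}=G_{n_j}\circ G_{m_i}$ on this ball. Indeed, both sides are inverse branches of $f^{n_j+m_i}$ which send $f^{n_j+m_i}(x_0)$ to $x_0$. A diagonal argument gives an element of $\mathcal G$ whose germ is $G\circ G'$.

Composition is continuous, and a non-empty compact topological semigroup contains an idempotent. We take it for $\pi$.
\end{proof}

A holomorphic retraction is a linear projection in suitable coordinates \cite{Ca2}. So there are coordinates $(u,v)\in\C^\ell\times\C^{k-\ell}$ centered at $x_0$, with $\ell\geq1$, in which $\pi(u,v)=(u,0)$. We use the maximum norm, and write $D_\rho$ for the polydisk of radius $\rho$. After rescaling we may assume that $\overline{D_4}$ lies in the chart and in $B$. Put
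\[
X=D_4\cap\{v=0\},\qquad\delta_j=\sup_{D_4}|g_j-\pi|,
\]
so that $\delta_j\to0$. By Lemma \ref{ueda}, $\pi$ is a Fatou map. Hence so is the inclusion of $X$.

\subsection{Iterating the inverse branches}
Fix $\epsilon=1/100$. Put
\[
e_j(m)=\sup_{D_2}|g_j^m-\pi|,\qquad m\geq1,
\]
as long as the iterate is defined. If $e_j(m)\leq\epsilon$, then $g_j^m(D_2)\subset D_3$ and $|v\circ g_j^m|\leq\delta_j$. So the next iterate is defined, and
\begin{equation}\label{step}
|g_j^{m+1}-g_j^m|\leq2\delta_j\quad\text{on }D_2.
\end{equation}

The averaging in the next two proofs is H.~Cartan's device for groups of holomorphic maps \cite{Ca1}. We will use the following consequence of Cauchy's estimates. If $A:D_2\to\C^\ell$ is holomorphic and $|A-u|\leq\epsilon$, then $D(A-u)$ has norm at most $2\epsilon$ on $D_{3/2}$. In particular, for fixed $v$, the map $A(\cdot,v)$ is bi-Lipschitz there, with uniform constants.

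\begin{lemma}\label{escape}
For $j$ large, there is $m\geq1$ with $e_j(m)>\epsilon$.
\end{lemma}

\begin{proof}
Suppose not, and write $g=g_j$. Let $A$ be a limit of a subsequence of the averages $\frac1N\sum_{m<N}u\circ g^m$. Then $|A-u|\leq\epsilon$ on $D_2$, and $A\circ g=A$ on $D_1$.

For $|\xi|\leq1/2$, the map
\[
x\longmapsto\big(u(x)-A(x)+\xi,\ v(g(x))\big)
\]
sends $D_1$ into a compact subset of $D_1$. So it has a fixed point $x_\xi$. This point satisfies $A(x_\xi)=\xi$ and $v(g(x_\xi))=v(x_\xi)$.

Both $A$ and $v$ take the same values at $x_\xi$ and at $g(x_\xi)$. By the injectivity of $A(\cdot,v)$, we get $g(x_\xi)=x_\xi$. The points $x_\xi$ are distinct, so $f^{n_j}$ has infinitely many fixed points. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $m_j$ be the first integer with $e_j(m_j)>\epsilon$. By \eqref{step}, $m_j\to\infty$ and $e_j(m_j)\to\epsilon$.

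The maps $g_j^{m_j}$ are inverse branches of iterates of $f$, so they extend to $B$. By Lemma \ref{ueda}, we may assume that they converge uniformly on $\overline{D_2}$ to a map $\sigma$. Then
\[
\sup_{D_2}|\sigma-\pi|=\epsilon,\qquad v\circ\sigma=0.
\]
By \eqref{step}, $g_j^{m_j-1}$ also tends to $\sigma$. Since $g_j^{m_j}=g_j^{m_j-1}\circ g_j$ on $D_1$, we get $\sigma=\sigma\circ\pi$. So the holomorphic map $\eta=u\circ\sigma-u$ is not identically zero, and $\eta=\eta\circ\pi$.

Put
\[
A_j=\frac1{m_j}\sum_{m=0}^{m_j-1}u\circ g_j^m,\qquad\eta_j=u\circ g_j^{m_j}-u.
\]
Then $|A_j-u|\leq\epsilon$ on $D_2$, and $\eta_j\to\eta$. We may assume that $A_j\to A$. On $D_1$ we have the identity
\begin{equation}\label{euler}
A_j\circ g_j-A_j=\frac{\eta_j}{m_j}.
\end{equation}

The set $D_{1/2}$ has positive $\mu$-measure, and $\mu$ gives no mass to $\{\eta=0\}$. So there is $x\in J_k\cap D_{1/2}$ with $\eta(x)\neq0$. For $1\leq m\leq m_j$, the points $x_{j,m}=g_j^m(x)$ lie in $J_k\cap D_{3/4}$ and satisfy $|v(x_{j,m})|\leq\delta_j$. By \eqref{euler},
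\[
A_j(x_{j,m})=A_j(x_{j,1})+\frac1{m_j}\sum_{i=1}^{m-1}\eta_j(x_{j,i}).
\]
The bi-Lipschitz bound gives
\[
|x_{j,m}-x_{j,m'}|\leq C\big(|m-m'|/m_j+\delta_j\big).
\]
Consider the paths which take the value $x_{j,m}$ at time $m/m_j$. Along a subsequence they converge uniformly to a path $x:[0,1]\to J_k\cap X$, with $x(0)=\pi(x)$ and
\[
A(x(T))=A(x(0))+\int_0^T\eta(x(t))\,dt.
\]
So this path is a real-time trajectory of the holomorphic vector field $(\partial_uA)^{-1}\eta$ on $X\cap D_1$. The field does not vanish at $\pi(x)$. Hence the initial part of the path is a non-constant real-analytic arc in $J_k$. It lies in the local complex-time trajectory through $\pi(x)$. This trajectory is a disk in $X$, and therefore a Fatou disk.
\end{proof}

\section{Super-saddle points}

In this section we prove Theorem \ref{C}. It follows from a local statement.

\begin{proposition}\label{local}
Let $f:(\C^2,0)\to(\C^2,0)$ be a finite holomorphic germ with eigenvalues $0$ and $\lambda$, where $|\lambda|>1$. Suppose that the forward images of the branches of the critical set form a finite set of branches. Then in suitable coordinates
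\[
f(x,y)=\big(x^e\,U_1(x,y),\ y\,U_2(x,y)\big),
\]
where $e\geq2$ and $U_1,U_2$ are units.
\end{proposition}

\begin{proof}
Choose coordinates in which the local unstable manifold is $\{x=0\}$ and the local stable manifold is $\{y=0\}$. Then
\[
f=(f_1,f_2)=(xa,\ yU_2),\qquad a(0)=0,\quad U_2(0)=\lambda.
\]
Since $f$ is finite, $y$ does not divide $a$. We must show that $\{x=0\}$ is the only branch of $\{a=0\}$.

Let $\Gamma\neq\{y=0\}$ be a branch, parametrized by $(x(t),y(t))$. Put
\[
\nu(\Gamma)=\frac{\operatorname{ord}x(t)}{\operatorname{ord}y(t)}\in(0,\infty].
\]
If $\Gamma\not\subset\{xa=0\}$, then
\begin{equation}\label{increase}
\nu(\Gamma)<\nu(f(\Gamma))=\nu(\Gamma)+\frac{\operatorname{ord}a(x(t),y(t))}{\operatorname{ord}y(t)}<\infty.
\end{equation}

Suppose that $\{a=0\}$ has a branch other than $\{x=0\}$. Let $i/j$ be the largest finite value of $\nu$ on its branches. Substitute $x=\tau^iX$ and $y=\tau^j$. We get
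\[
f_1=\tau^m\big(Q(X)+O(\tau)\big),
\]
where $m>i$ and $Q$ is a non-zero polynomial.

We have $Q(0)=0$. The polynomial $Q$ also has a non-zero root, because $\{a=0\}$ has a branch with $\nu=i/j$. A polynomial with two distinct roots has a critical point which is not a root. Let $X_0$ be such a point for $Q$; then $X_0\neq0$.

Under the same substitution,
\begin{align*}
\partial_xf_1&=\tau^{m-i}(Q'(X)+O(\tau)),&\partial_yf_1&=O(\tau^{m-j}),\\
\partial_xf_2&=O(\tau^j),&\partial_yf_2&=\lambda+O(\tau).
\end{align*}
So the Jacobian of $f$ equals $\tau^{m-i}(\lambda Q'(X)+O(\tau))$. By Puiseux's theorem, there is a critical branch $\Gamma$ along which $X\to X_0$. Since $Q(X_0)\neq0$, we have
\[
i/j<\nu(f(\Gamma))=m/j<\infty.
\]

No branch with a finite value $\nu>i/j$ lies in $\{xa=0\}$. By \eqref{increase} and induction, the numbers $\nu(f^n(\Gamma))$ are finite and strictly increasing. So the branches $f^n(\Gamma)$ are pairwise distinct, a contradiction.
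\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $x_0$ be a super-saddle point of period $n$. The algebraic curve $PC(f)$ has finitely many branches at $x_0$. So Proposition \ref{local} applies to the germ of $f^n$ at $x_0$. It shows that the local unstable manifold is contained in $C(f^n)$.

Let $\Lambda$ be the irreducible component of $C(f^n)$ which contains this manifold. Then $f^n(\Lambda)=\Lambda$. By the chain rule, one of the curves $f^i(\Lambda)$, with $0\leq i<n$, lies in $C(f)$. Thus the cycle of $x_0$ lies in a critical component cycle.
\end{proof}

\section{Some corollaries of the main results}

\begin{proof}[Proof of Corollary \ref{D}]
Suppose that $J_k$ is expanding. It is totally invariant, so all the preimages of a small neighborhood of $J_k$ lie close to $J_k$. Using an adapted metric, we get an open neighborhood $U$ of $J_k$ with $f^{-1}(U)\subset U$ and $U\cap C(f)=\emptyset$. Then $U\cap P(f)=\emptyset$.

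Suppose that a non-constant arc of $J_k$ lies in a Fatou disk. The parametrization of the disk has only countably many critical points. So at some point of the arc there is a non-zero tangent vector whose images under the iterates stay bounded. This contradicts expansion.

The converse is Theorem \ref{B} with $K=J_k$. The last assertion is Theorem \ref{A}.
\end{proof}

Corollary \ref{E} is an immediate consequence of Theorem \ref{B}.

\begin{proof}[Proof of Corollary \ref{F}]
We recall the results of Ji for a PCF endomorphism of $\PP^2$. Theorem 1.1 of \cite{Ji} states that, outside the stable manifolds of the sporadic super-saddle cycles, the points of $J_1\setminus J_2$ lie in basins of critical component cycles and the points of $J_2$ lie on no Fatou disk. Theorem 1.4 of \cite{Ji} gives the two assertions on the non-wandering set when there is no sporadic super-saddle cycle. It remains to apply Theorem \ref{C}.
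\end{proof}

\section{Further discussion}

Theorem \ref{A} does not cover the degree $d=2$. Our construction needs the $d-2$ branches of type (b), which carry $J_2$ to the Siegel disk. We do not know whether a quadratic endomorphism with $J_k\cap P(f)=\emptyset$ must be expanding.

Theorem \ref{B} produces an arc, whereas our examples contain a holomorphic annulus. It would be interesting to know whether $J_k$ can fail to be expanding, with $J_k\cap P(f)=\emptyset$, and yet contain no holomorphic disk. Real maps are natural candidates.

Finally, we have not solved the main problem behind \cite{Ji}, which is to describe $J_1\setminus J_2$ for a general endomorphism of $\PP^2$. Dujardin \cite{Du} showed that the Green current need not be laminar there. We do not know whether it is laminar for a generic map. Nor do our results decide the question of Forn\ae ss and Sibony \cite{FS1} whether, for a general map, the non-wandering set is the closure of the periodic points and Siegel varieties.

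\begin{thebibliography}{99}

\bibitem{BBD} F. Berteloot, F. Bianchi and C. Dupont, \emph{Dynamical stability and Lyapunov exponents for holomorphic endomorphisms of $\PP^k$}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

\bibitem{BT} F. Bianchi and J. Taflin, \emph{Bifurcations in the elementary Desboves family}, Proc. Amer. Math. Soc. 145 (2017).

\bibitem{BD} J.-Y. Briend and J. Duval, \emph{Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $\PP^k(\C)$}, Publ. Math. IH\'ES 93 (2001).

\bibitem{Bu} G. Buzzard, \emph{Infinitely many periodic attractors for holomorphic maps of 2 variables}, Ann. of Math. 145 (1997).

\bibitem{Ca1} H. Cartan, \emph{Sur les groupes de transformations analytiques}, Hermann, Paris, 1935.

\bibitem{Ca2} H. Cartan, \emph{Sur les r\'etractions d'une vari\'et\'e}, C. R. Acad. Sci. Paris 303 (1986).

\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings}, Lecture Notes in Math. 1998, Springer, 2010.

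\bibitem{Du} R. Dujardin, \emph{A non-laminar dynamical Green current}, Math. Ann. 365 (2016).

\bibitem{DLTW} T. Dupuy, A. Levy, T. Tucker and Z. Wang, \emph{PCF all the way down}, arXiv:2611.06106.

\bibitem{FS1} J. E. Forn\ae ss and N. Sibony, \emph{Some open problems in higher dimensional complex analysis and complex dynamics}, Publ. Mat. 45 (2001).

\bibitem{FS2} J. E. Forn\ae ss and N. Sibony, \emph{Dynamics of $\PP^2$ (examples)}, Contemp. Math. 269 (2001).

\bibitem{Ji} Z. Ji, \emph{Structure of Julia sets for post-critically finite endomorphisms on $\PP^2$}, arXiv:2010.11094.

\bibitem{Le} V. T. Le, \emph{Periodic cycles of post-critically finite endomorphisms are either super-saddle or repelling}, arXiv:2611.35828.

\bibitem{Ma} K. Maegawa, \emph{On Fatou maps into compact complex manifolds}, Ergodic Theory Dynam. Systems 25 (2005).

\bibitem{Po} J. P\"oschel, \emph{On invariant manifolds of complex analytic mappings near fixed points}, Exposition. Math. 4 (1986).

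\bibitem{Si} C. L. Siegel, \emph{Iteration of analytic functions}, Ann. of Math. 43 (1942).

\bibitem{SZ} R. Sun and S. Zhao, \emph{Postcritically finite endomorphisms II: algebraic core and Fatou set}, arXiv:2610.12246.

\bibitem{Ta} J. Taflin, \emph{Blenders near polynomial product maps of $\C^2$}, J. Eur. Math. Soc. 23 (2021).

\bibitem{U1} T. Ueda, \emph{Critical orbits of holomorphic maps on projective spaces}, J. Geom. Anal. 8 (1998).

\bibitem{U2} T. Ueda, \emph{Critically finite maps on projective spaces}, RIMS K\^oky\^uroku.

\end{thebibliography}

\end{document}
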